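# A one-swap proof for first passage percolation with queried hints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karntikoon, Shen, Gollapudi, Kollias, Schild and Sinop proved that, in a graph of continuous doubling dimension $\alpha$ with independent random edge weights, $((\rho\log n)/\epsilon)^{O(\alpha)}$ probes suffice to estimate an $s$–$t$ distance to within a factor $1\pm\epsilon$. Their proof rests on Talagrand's convex distance inequality. We give a short, self-contained proof for the same algorithm, with a smaller failure probability. Its only probabilistic tools are Markov's inequality and the fact that swapping two independent copies of an edge weight preserves their joint law.

## 1. The theorem

Let $G=(V,E,w)$ be a finite undirected graph with $n$ vertices and positive edge weights. Fix $\rho\ge1$ and vertices $s,t$ at distance $L\in(0,\infty)$. Write $w(A)=\sum_{e\in A}w_e$. Logarithms are natural.

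Call a weight vector $x$ *admissible* if $w_e\le x_e\le\rho w_e$ for every $e$, and let $T(x)$ be the $s$–$t$ distance under $x$. The true weights $X_e\in[w_e,\rho w_e]$ are independent, with known but otherwise arbitrary laws. Probing $e$ reveals $X_e$. The goal is to estimate $\delta=T(X)$.

**The algorithm, with threshold $W$.** Let $H$ be the subgraph induced by the vertices within $w$-distance $\rho L$ of $s$. For each edge $e$ of $H$:

- if $w_e>W$, probe $e$ and set $Y_e=X_e$;
- otherwise, sample $Y_e$ from the law of $X_e$, independently of everything else.

Output $\hat\delta$, the $s$–$t$ distance in $H$ under $Y$.

The *doubling dimension* of a graph is the least $d$ such that every ball is covered by at most $2^d$ balls of half the radius. Let $G_k$ be $G$ with each edge subdivided into $k$ equal pieces. The *continuous doubling dimension* of $G$ is the limit of the doubling dimension of $G_k$ as $k\to\infty$.

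**Theorem 1.** *Let $W,\epsilon>0$.*

*(a) The output satisfies*
$$\Pr\big(|\hat\delta-\delta|>\epsilon\delta\big)\le 2\exp\Big(-\frac{\epsilon^2L}{8\rho^3W}\Big).$$

*(b) If $G$ has continuous doubling dimension $\alpha$, at most $(4+8\rho L/W)^\alpha$ edges are probed.*

Algorithm 1 of [1] is the case $W=c\epsilon^2L/(\rho^4\log n)$, and the analysis there takes $c=1/16$. With this threshold, Theorem 1 gives failure probability at most $2n^{-2\rho}\le 2/n^2$. The number of probes is at most
$$\Big(4+\frac{128\rho^5\log n}{\epsilon^2}\Big)^\alpha=\Big(\frac{\rho\log n}{\epsilon}\Big)^{O(\alpha)}\qquad(\epsilon\le1,\ n\ge3).$$
This is the main theorem of [1] (Theorem 1.2) at full strength. The failure probability stated in its proof is $8/n$.

## 2. Previous work and what is new

The theorem is due to Karntikoon et al. [1], and I know of no later proof. Part (b) is an easy packing argument. The difficulty is in part (a).

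The two standard elementary tools do not suffice. The bounded differences inequality sums over all unprobed edges of $H$, so it already fails on the square grid. The Efron–Stein and Chebyshev inequalities give failure probability only $O(1/\log n)$. The known routes to stronger concentration are these.

- **Convex distance.** The proof in [1] checks a weighted Hamming condition, quotes Talagrand's inequality [2], and compares both $\delta$ and $\hat\delta$ with a median. The quoted inequality carries the difficulty. It is proved using a dual description of the convex distance and an induction on dimension with Hölder's inequality, or by Marton's transport method [3].
- **Entropy.** One can instead use inequalities for self-bounding functions [4, 5, 6]. Their proofs use tensorization of entropy, a modified logarithmic Sobolev inequality, and Herbst's argument for each tail.
- **Exchangeable pairs.** Paulin [8] proves such inequalities, even under weak dependence, by Chatterjee's method [7]. The required antisymmetric function is built from a coupling of Markov chains.
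- **Martingales.** Kesten [9] obtains exponential tails on the lattice. Zhang [10] and Armstrong, Cardaliaguet and Souganidis [11] treat lattice and continuum models by exploring a growing ball. This needs an adaptive filtration, a geometric estimate of the increments, and a martingale inequality.

**What is new** is the proof of part (a). It works directly with the error $\delta-\hat\delta$. We split the error into one term per edge, and compare it with the error that would result if that edge had its maximum weight in both the real and the simulated graph. One swap then bounds the moment generating function. There is no mean or median, convex distance, entropy, martingale, Markov chain or induction on dimension. Since the error is symmetric, one computation gives both tails. The complete proof of Lemma 2 below is no longer than the reduction *to* Talagrand's inequality in [1].

**What is borrowed.** Up to constants, the statement of Lemma 2 is a special case of the self-bounding inequalities [4, 5, 6]. Using antisymmetry to bound the derivative of a moment generating function is Chatterjee's idea [7]. The telescoping sum is the familiar one behind Efron–Stein-type covariance identities [12], and such identities have been used for concentration, for example in [13]. The localization to $H$ and the packing argument follow [1]. No result from these papers is used below.

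## 3. Proof of Theorem 1

### The swap

**Lemma 2.** *Let $X=(X_1,\dots,X_m)$ have independent coordinates, and let $Y$ be an independent copy. Let $f,f_1,\dots,f_m$ be bounded measurable functions on the underlying product space, where $f_i$ does not depend on coordinate $i$. Suppose that, for some $a,b>0$,*
$$0\le f_i-f\le a\quad\text{for all }i,\qquad\sum_i(f_i-f)\le b.$$
*Then $\Pr(|f(X)-f(Y)|\ge u)\le 2e^{-u^2/(8ab)}$ for $0\le u\le4b$.*

*Proof.* Put $S=f(X)-f(Y)$ and $S_i=f_i(X)-f_i(Y)$. Changing $X$ into $Y$ one coordinate at a time gives $S=\sum_iD_i$, where
$$D_i=f(Y_{<i},X_i,X_{>i})-f(Y_{<i},Y_i,X_{>i}).$$
Each of $D_i$ and $S_i-S$ is a difference of two values of $f_i-f$. For $S_i-S$, these are its values at $X$ and $Y$. Hence
$$|D_i|\le a,\qquad|S_i-S|\le a,\qquad\sum_i|S_i-S|\le2b.$$

Swapping $X_i$ with $Y_i$ preserves the law of $(X,Y)$, negates $D_i$, and leaves $S_i$ unchanged. Therefore
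$$\mathbb E\big[D_ie^{\lambda S_i}\big]=0\qquad\text{for every }\lambda.$$

Let $\varphi(\lambda)=\mathbb Ee^{\lambda S}$ and $0\le\lambda\le1/a$. Since $|1-e^z|\le2|z|$ for $|z|\le1$,
$$
\varphi'(\lambda)=\sum_i\mathbb E\big[D_i\,(e^{\lambda S}-e^{\lambda S_i})\big]
\le a\,\mathbb E\Big[e^{\lambda S}\sum_i2\lambda|S_i-S|\Big]
\le4ab\lambda\,\varphi(\lambda).
$$
As $\varphi(0)=1$, integrating $\varphi'/\varphi$ gives $\varphi(\lambda)\le e^{2ab\lambda^2}$. Markov's inequality with $\lambda=u/(4ab)\le 1/a$ yields
$$\Pr(S\ge u)\le e^{2ab\lambda^2-\lambda u}=e^{-u^2/(8ab)}.$$
Finally, $-S$ has the same law as $S$. ∎

### Part (a): accuracy

If $x$ is admissible and $P$ is a shortest $s$–$t$ path under $x$, then
$$L\le w(P)\le T(x)\le\rho L.\tag{1}$$
In particular, $P$ lies in $H$. So if we set $Y_e=X_e$ outside $H$, then $\hat\delta=T(Y)$. By (1), the error is less than $\rho\delta$, so we may assume $\epsilon\le\rho$.

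Number the unprobed edges of $H$ as $1,\dots,m$. Condition on the weights of all other edges, on which $X$ and $Y$ agree. Then $(X_1,\dots,X_m)$ has independent coordinates and $(Y_1,\dots,Y_m)$ is an independent copy.

Let $T_i(x)$ be the $s$–$t$ distance after $x_i$ is raised to $\rho w_i$. It does not depend on $x_i$. Raising a weight cannot shorten the distance, and the path $P$ is still available, so
$$0\le T_i(x)-T(x)\le\rho w_i\,\mathbf 1\{i\in P\}.$$
Each of these differences is at most $a=\rho W$. By (1), their sum is at most $b=\rho^2L$. Lemma 2 with $u=\epsilon L\le b$ gives
$$\Pr\big(|\hat\delta-\delta|\ge\epsilon L\big)\le2\exp\Big(-\frac{\epsilon^2L}{8\rho^3W}\Big).$$
This holds for every value of the conditioned weights, and hence unconditionally. Since $L\le\delta$, part (a) follows. ∎

### Part (b): the number of probes

Let $\alpha_k$ be the doubling dimension of $G_k$. The integers $2^{\alpha_k}$ converge to $2^\alpha$, so $\alpha_k=\alpha$ for all large $k$. Fix such a $k$ for which every edge of $G_k$ has length at most $W/6$.

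On each probed edge, mark a subdivision vertex whose distance along the edge from one endpoint lies in $[W/3,W/2]$. The edge is longer than $W$, so the mark is at least $W/3$ from both ends. Distinct marks are therefore at distance at least $2W/3$ in $G_k$. All marks lie in the ball of radius $R=\rho L+W/2$ about $s$.

Choose the integer $j$ with $4R/W\le2^j<8R/W$. Applying the doubling property $j$ times covers this ball by at most $2^{\alpha j}$ balls of radius at most $W/4$. Each contains at most one mark. So the number of probes is at most
$$2^{\alpha j}\le(8R/W)^\alpha=(4+8\rho L/W)^\alpha.$$
This completes the proof of Theorem 1. ∎

## 4. The correlated concentration lemma

This section is not needed for Theorem 1. The concentration lemma of [1] (Lemma 3.4) also allows clusters of correlated edges, for use in a second model. The same proof covers it, so the simplification loses no generality. As above, probed variables are treated as constants.

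**Corollary 3.** *Let $\rho>1$, $W>0$ and $\ell\ge1$. Let $C_1,\dots,C_m\subseteq E$ satisfy $w(C_i)\le W$, with each edge in at most $\ell$ of these sets. Let $y=(y_1,\dots,y_m)$ have independent coordinates, and let $y'$ be an independent copy. Suppose the weights $x(y)$ are measurable and admissible, and that $x_e(y)$ depends only on those $y_i$ with $e\in C_i$. Put $f(y)=T(x(y))$ and $M=\sup f$. Then, for all $u\ge0$,*
$$\Pr\big(|f(y)-f(y')|\ge u\big)\le2\exp\Big(-\frac{u^2}{8(\rho-1)^2W\ell M}\Big).$$

*Proof.* Let $f_i(y)$ be the distance after every edge $e\in C_i$ is raised to $\rho w_e$. It does not depend on $y_i$. If $P$ is a shortest path under $x(y)$, then $w(P)\le M$ and
$$0\le f_i(y)-f(y)\le(\rho-1)\,w(C_i\cap P).$$
So Lemma 2 applies with $a=(\rho-1)W$ and $b=(\rho-1)\ell M$, and proves the claim for $u\le4b$. For larger $u$ the event is empty, because (1) gives $|f(y)-f(y')|\le(\rho-1)L\le b$. ∎

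The corresponding bound in [1] is $8\exp\big(-u^2/(16\rho(\rho-1)^2W\ell M)\big)$. Corollary 3 is stronger, so it replaces the only use of Talagrand's inequality in that paper.
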